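# Optomechanical Raman Thermometry at the Quantum Limit of Self-Calibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Raman thermometer calibrates itself against vacuum fluctuations, at a cost in light that heats the device. We derive the smallest relative variance $\sigma^2$ that such a thermometer can reach with unknown detection efficiency $\eta$ and optical dose $\Lambda$, the time integral of the Raman scattering rates. The limit holds for any predetermined drive schedule, any force feedback and any detector. We also obtain the exact quantum Fisher information of continuously driven thermometers. For these, $\sigma^2\Lambda$ grows at least as $\eta^{-3/2}$ under weak drive and as $\eta^{-1/2}$ at any power. In contrast, a ratio of anti-Stokes light from thermal motion to Stokes light from pulse-amplified vacuum reaches $\sigma^2\Lambda\simeq2\ln(1/\eta)$ with heterodyne detection, provided the pulses outrun thermal decoherence. This matches the limit, including its prefactor, as $\eta\to0$.

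---

Spontaneous Raman scattering carries its own temperature scale. A mode with $\bar n$ quanta emits Stokes light in proportion to $\bar n+1$ and anti-Stokes light in proportion to $\bar n$, so their ratio does not depend on how much light is lost. After this asymmetry was resolved in cavity optomechanics [1,2], Purdy *et al.* used it to find the physical temperature of a membrane to about 10% between 4.8 and 50 K [3]. Correlations between optical quadratures extended the method to room temperature, with agreement at the few percent level [4]. Other versions refine the heterodyne calibration [5], count the scattered photons [6], or take the backaction limit of laser cooling as the reference [7,8]. All of these drive the cavity continuously. In Ref. [4] each temperature took hundreds of seconds, and absorption heating was the main systematic error at low temperature. Pulsed drives have been used to entangle light with motion [9,10] and to amplify motion above detector noise [11,12]. Closest to the scheme below, Delaney *et al.* compared amplified thermal and laser-cooled states to find the added noise of their readout [11]. To our knowledge, the best precision that self-calibration allows for a given amount of light has not been determined.

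Here we derive that limit and construct a thermometer that reaches it. We first solve the continuously driven case exactly, for arbitrary detectors, which bounds the performance of the methods of Refs. [3–8]. We then obtain a limit for all drive schedules from a sum rule for spontaneous Stokes emission. Finally, we show that alternating cooling and amplifying pulses reduce the cost of detection loss from a power of $1/\eta$ to a logarithm. The work is theoretical, and all quoted performance figures for the new scheme are evaluations of the formulas derived below.

We use the standard linearized model, in which all rates are small compared with the cavity linewidth and the mechanical frequency $\omega_m$ [13]. The mode $b$ has intrinsic damping $\Gamma_0$ and starts in equilibrium with a bath of occupation $n=(e^{\hbar\omega_m/k_BT}-1)^{-1}$. Its thermal decoherence rate is $D=\Gamma_0n$. Coherent drives produce Stokes and anti-Stokes scattering at rates $A_+(t)$ and $A_-(t)$. In the rotating frame,

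$$
\begin{aligned}
\dot b&=-\tfrac12\Gamma_mb-\sqrt{\Gamma_0}\,b_{\rm in}-\sqrt{A_-}\,a_--\sqrt{A_+}\,a_+^\dagger+f,\\
o_-&=a_-+\sqrt{A_-}\,b,\qquad o_+=a_+-\sqrt{A_+}\,b^\dagger .
\end{aligned}\tag{1}
$$

Here $\Gamma_m=\Gamma_0+A_--A_+$, the optical inputs $a_\pm$ are in vacuum, and $f$ is an applied force. A fraction $0<\eta<1$ of each output $o_\pm$ reaches the detector. For a run of length $t$ we define the doses $\Lambda_\pm=\int A_\pm dt$ and $\Lambda=\Lambda_++\Lambda_-$, and the mean rate $\bar A=\Lambda/t$. At a given detuning, $\Lambda$ is proportional to the absorbed optical energy.

We call a thermometer self-calibrating if its estimate $\hat n$ is locally unbiased when both $n$ and $\eta$ are unknown. The rates may be known, since classical response measurements give them without an absolute scale. Coherent signals are known only by their size at the detector, so $\sqrt\eta f$ is a known function of time and of the past record. Such a force displaces the detected field by a known amount. The same displacement could be applied at the detector, so feedback adds no information and we set $f=0$.

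Thermal motion enters the detected light only through $\theta=\eta n$. Consider therefore the curve on which $\theta$ is constant. Let a prime denote $d/d\ln\eta=-d/d\ln n$ along it, and let $F$ be the corresponding quantum Fisher information of all the detected light. The quantum Cramér–Rao inequality [14] gives

$$
\sigma^2\equiv{\rm Var}(\hat n)/n^2\ \ge\ 1/F \tag{2}
$$

for every measurement. When $n\gg1$, $\sigma$ is the fractional temperature uncertainty.

One formula for $F$ serves throughout. Take a zero-mean Gaussian state of two modes $d_\pm$ whose only second moments are $N_\pm=\langle d_\pm^\dagger d_\pm\rangle$ and $M=\langle d_+d_-\rangle$. Then

$$
F=\frac{X'^2/X+Y'^2/Y+4\left(|M'|^2-N_+'N_-'\right)}{1+X+Y},\tag{3}
$$

where $X=N_+(N_-+1)-|M|^2$ and $Y=N_-(N_++1)-|M|^2$.

To prove this, note that $X$, $Y$ and $N_+'N_-'-|M'|^2$ are determinants of $2\times2$ moment matrices and are unchanged by a fixed two-mode squeezing transformation. We may therefore take $M=0$ at the true parameter value. At such a point the known Fisher metric of squeezed thermal states [15] reads

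$$
F=\sum_\pm\frac{N_\pm'^2}{N_\pm(N_\pm+1)}+\frac{4|M'|^2}{Z},\qquad Z=1+N_++N_-+2N_+N_- .
$$

There $Z=1+X+Y$, and expanding the derivatives gives

$$
\frac{X'^2}{X}+\frac{Y'^2}{Y}=Z\sum_\pm\frac{N_\pm'^2}{N_\pm(N_\pm+1)}+4N_+'N_-' .
$$

Together these yield Eq. (3).

We begin with constant rates and $\Gamma_m>0$. A long record separates into independent pairs of Stokes and anti-Stokes modes, $t\,d\delta/2\pi$ of them in each interval of offset $\delta$ from the mechanical resonance. With $\chi=(\Gamma_m/2-i\delta)^{-1}$, Eq. (1) gives

$$
\begin{aligned}
N_+&=\eta A_+|\chi|^2(D+\Gamma_0+A_-),\qquad N_-=\eta A_-|\chi|^2(D+A_+),\\
M&=-\eta\sqrt{A_+A_-}\,|\chi|^2\left[D+\tfrac12(\Gamma_0+A_++A_-)+i\delta\right].
\end{aligned}\tag{4}
$$

Since $\eta D$ is held fixed, the primed moments are these expressions with $D=0$. Hence

$$
|M|^2-N_+N_-=|M'|^2-N_+'N_-'=\eta^2A_+A_-|\chi|^2 .
$$

It follows that $X=\eta A_+U_-|\chi|^2$ and $Y=\eta A_-U_+|\chi|^2$, with $U_-=D+\Gamma_0+(1-\eta)A_-$ and $U_+=D+(1-\eta)A_+$. Equation (3) becomes a Lorentzian $K/(\delta^2+W^2)$, and integration gives the exact rate

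$$
\begin{aligned}
\frac Ft&=\frac K{2W},\qquad W^2=\tfrac14\Gamma_m^2+\eta(A_+U_-+A_-U_+),\\
K&=4\eta^2A_+A_-+\frac{\eta A_+[\Gamma_0+(1-2\eta)A_-]^2}{U_-}+\frac{\eta(1-2\eta)^2A_-A_+^2}{U_+}.
\end{aligned}\tag{5}
$$

Two limits on continuous thermometry follow when $\Gamma_0\ll A\equiv A_++A_-$. Using $U_\pm\ge D$ and $A_+A_-\le A^2/4$, we find

$$
\frac F\Lambda\le\frac12\eta^{3/2}\left(\frac AD\right)^{1/2}+\frac18\eta^{1/2}\left(\frac AD\right)^{3/2}.\tag{6}
$$

Under weak drive, each unit of dose thus yields less information as the device gets hotter. Raising the power helps only up to a point. Equation (5) is largest at $D=0$, where $K=hkA_+A_-$ and $W^2\ge kA_+A_-$, so

$$
\frac F\Lambda\le\frac{h\sqrt k}{4},\qquad k=2\eta(1-\eta),\quad h=1+\frac{\eta^2}{(1-\eta)^2}.\tag{7}
$$

Information adds over successive stationary settings. Equation (7) therefore also covers damping sweeps [3] and high-power backaction references [7,8].

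Our central result is a limit for time-dependent drives. For any predetermined $A_\pm(t)$, any temperature and any measurement,

$$
F\le c\,\Lambda_+\qquad\text{and}\qquad F\le h+\tfrac12c\,(\Lambda+\Gamma_0t),\tag{8}
$$

where

$$
c(\eta)=h\,\sup_{N>0}\frac{kN}{(1+kN)\ln(1+N)}\le\frac{h}{\ln(1/k)}.\tag{9}
$$

For the inequality in Eq. (9), put $s=\ln(1+N)$ and $s_0=\ln(1/k)$. If $s\ge s_0$, the fraction is at most $1/s\le1/s_0$. If $s\le s_0$, it is at most $k(e^s-1)/s$, which increases with $s$ and is below $1/s_0$ at $s_0$.

To prove Eq. (8), we first remove the temperature. The thermal bath and the initial thermal state are equivalent to vacuum displaced by classical Gaussian noise with covariance proportional to $n$. By linearity, the detected state is the zero-temperature state displaced by classical noise with covariance proportional to $\eta n$. This noise is the same at every point of the curve $\theta={\rm const}$. A parameter-independent operation cannot increase Fisher information, so it suffices to bound $F$ at zero temperature.

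At zero temperature the joint final state of light, resonator and bath is pure and Gaussian. Each Stokes photon has exactly one partner, which is an anti-Stokes photon, a bath phonon or a phonon still in the resonator. A singular value decomposition of the pair amplitude turns this state into a product of two-mode squeezed vacua, with mean pair numbers $N_1\ge N_2\ge\cdots$.

Suppose the detector received a fraction $\eta$ of every mode, including the phonons. Discarding the phonons recovers the actual detected state, so this can only increase $F$. Uniform loss commutes with the change of mode basis, and each pair then has $N_\pm=\eta N_j$ and $|M|^2=\eta^2N_j(N_j+1)$. Thus $X=Y=kN_j/2$, and Eq. (3) gives

$$
F\le h\sum_j\frac{kN_j}{1+kN_j}.\tag{10}
$$

Each term is twice the known information about loss carried by a single-mode squeezed vacuum [16].

Now compute the probability that no Stokes photon is emitted, in two ways. From the product form it is $\prod_j(1+N_j)^{-1}$. Dynamically, the resonator stays in its ground state until the first Stokes event, which occurs at rate $A_+(t)$. Equating the two results gives the sum rule

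$$
\sum_j\ln(1+N_j)=\Lambda_+ .\tag{11}
$$

By Eq. (9), term $j$ of Eq. (10) is at most $c\ln(1+N_j)$. This proves the first bound in Eq. (8).

For the second bound, note that the final occupation $\nu$ of the resonator is the occupation of one partner mode, so $\nu\le N_1$. It obeys

$$
\frac{d}{dt}(\nu+1)=-\Gamma_m(\nu+1)+\Gamma_0+A_-\ \ge\ -\Gamma_m(\nu+1),
$$

and hence $\ln(1+N_1)\ge\Lambda_+-\Lambda_--\Gamma_0t$. With Eq. (11),

$$
\sum_{j\ge2}\ln(1+N_j)\le\min(\Lambda_+,\ \Lambda_-+\Gamma_0t)\le\tfrac12(\Lambda+\Gamma_0t).
$$

The first pair contributes at most $h$ to Eq. (10), which completes the proof.

Overlapping the two sidebands on the cavity resonance, as in backaction-evading measurements, cannot change this scaling. A single output then couples to $\alpha_-b+\alpha_+b^\dagger$, with $|\alpha_\pm|^2=A_\pm$. Conditioned on no emission, the resonator is in a state proportional to $e^{\zeta b^{\dagger2}/2}|0\rangle$ with $|\zeta|<1$. The probability $P_0$ that all modes are empty therefore obeys

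$$
-\frac{d\ln P_0}{dt}=A_++{\rm Re}(\alpha_-\alpha_+^*\zeta)\le A_++\sqrt{A_+A_-}.
$$

The final state is a product of single-mode squeezed vacua. Each contributes half a term to Eq. (10) and $\frac12\ln(1+N_j)$ to $-\ln P_0$. Thus $F\le-c\ln P_0\le\frac12(1+\sqrt2)\,c\Lambda$.

We now construct a thermometer that reaches the limit. Equations (10) and (11) show how to spend the dose. A pair supplies about one unit of information once $N_j\gtrsim1/\eta$, yet costs only $\ln(1+N_j)$. Vacuum fluctuations should therefore be amplified until they just exceed the detector noise, after which the resonator should be reset. We do this in a brief reference stage and measure the thermal motion in a separate, weakly driven stage. Both use heterodyne detection in the resolved-sideband regime.

The thermal stage applies a constant red-detuned drive, $A_-=A_B$ and $A_+=0$, for a time $t_B$. In units of the noise floor, the anti-Stokes spectrum is $1+\eta A_BD/(\delta^2+\Gamma_m^2/4)$, which depends only on $\theta$. Each Fourier component is a complex Gaussian variable, and its information is the squared logarithmic derivative of the spectrum (compare Ref. [17]). A maximum-likelihood fit therefore gives $\hat\theta$ with asymptotic relative variance

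$$
\sigma_\theta^2=\frac{4W_B^3}{(\eta A_BD)^2\,t_B},\qquad W_B^2=\tfrac14\Gamma_m^2+\eta A_BD.\tag{12}
$$

The reference stage repeats a two-pulse cycle $J$ times, after an initial cooling pulse whose dose is negligible for large $J$. A blue pulse with $A_+=A$ amplifies the mechanical energy at rate $g=A-\Gamma_0$, by a factor $G$. A red pulse with $A_-=A$ then attenuates it by a factor $E$, with $\rho=GE<1$. Only the Stokes light is recorded.

The terms of $o_+$ that contain $a_+$ drop out of normally ordered moments. The Stokes heterodyne record therefore has exactly the statistics of $y=\sqrt{\eta A_+}\,\beta+\xi$. Here $\xi$ is unit white noise, and $\beta$ is an independent classical amplitude with damping $\Gamma_m/2$, driven by white noise of strength $D+\Gamma_0+A_-$.

Let $\epsilon=(D+\Gamma_0)/g$, and let $w$ be $\langle|\beta|^2\rangle$ at the start of a blue pulse. That pulse maps $w$ to $Gw+(G-1)\epsilon$. The red pulse relaxes this toward $1+D/(A+\Gamma_0)$. In the periodic state,

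$$
(1-\rho)\,w=(\rho-E)\,\epsilon+(1-E)\left(1+\frac{D}{A+\Gamma_0}\right),\tag{13}
$$

and in particular $w\ge1$.

From pulse $j$ we form $z_j=\sqrt{g/(G-1)}\int e^{g\tau/2}y\,d\tau$, with $\tau$ measured from the start of the pulse. The initial amplitude enters $z_j$ with coefficient $\sqrt{\eta C}$, where $C=(G-1)A/g$. Integrating the noise that arrives during the pulse gives $\langle|z_j|^2\rangle=1+x$, with

$$
x=\eta C\,(w+\mu\epsilon),\qquad \mu=\frac{G^2-1-2G\ln G}{(G-1)^2}<1.\tag{14}
$$

Equations (13) and (14) are affine in $n$. We can thus write $x=\eta P+\theta Q$, where $P$ and $Q$ depend only on the rates and pulse lengths. Collecting terms shows that

$$
P\ge C\,\frac{1-E}{1-\rho}\ge G-1,\qquad nQ\le\frac{2CD}{g}\,\frac{1-E}{1-\rho}\le2\epsilon P .
$$

With $\hat x=J^{-1}\sum_j|z_j|^2-1$, the estimate of the bath occupation is

$$
\hat n=\frac{P\,\hat\theta}{\hat x-Q\,\hat\theta}.\tag{15}
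$$

The efficiency cancels exactly. For small $\rho$ and $\epsilon$, Eq. (15) reduces to $\hat n\simeq(G-1)\hat\theta/\hat x$. This is again a ratio of anti-Stokes to Stokes light, but $n$ now follows from the ratio itself rather than from its small departure from unity.

To find the precision, we need the correlation between cycles. The mechanical amplitude at the end of blue pulse $j$ has variance at most $G(w+\epsilon)$. It enters $z_{j+l}$ with coefficient $\sqrt{\eta CE\rho^{l-1}}$, and the remainder of $z_{j+l}$ is independent of $z_j$. The Cauchy–Schwarz inequality gives

$$
|\langle z_{j+l}z_j^*\rangle|^2\le\eta C\rho^l(w+\epsilon)\,x\le(1+\epsilon)\rho^lx^2 .
$$

For circular Gaussian variables the left side equals the covariance of $|z_{j+l}|^2$ and $|z_j|^2$. Summing over $l$ and using $x\ge\eta(G-1)$, we obtain

$$
\frac{J\,{\rm Var}(\hat x)}{x^2}\le v\equiv\left[1+\frac1{\eta(G-1)}\right]^2+\frac{2(1+\epsilon)\rho}{1-\rho}.
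$$

Linearizing Eq. (15) gives $\delta\ln\hat n=(1+nQ/P)(\delta\ln\hat\theta-\delta\ln\hat x)$, and the two stages are independent.

Let the thermal stage receive a fraction $r$ of the dose, and suppose $\Gamma_0\ll\bar A\ll A$. This stage then fills almost the whole run, so $A_B\simeq r\bar A$. Each reference cycle costs $2\ln G+\ln(1/\rho)$. For long runs,

$$
\sigma^2\Lambda\le(1+2\epsilon)^2\left\{\frac{[2\ln G+\ln(1/\rho)]\,v}{1-r}+\frac{4\bar AW_B^3}{(\eta r\bar AD)^2}\right\}.\tag{16}
$$

Put $L=\ln(1/\eta)$, and choose $G=1+L/\eta$ and $\rho=\epsilon=r=1/L$. For $\bar A\le\eta D/L$ we have $W_B^2\le2\eta r\bar AD$, so the last term in the braces is bounded by a constant. Also $v=1+O(1/L)$. Combining Eq. (16) with Eqs. (2), (8) and (9) gives, as $\eta\to0$,

$$
\frac{2L-O(1)}{1+\Gamma_0/\bar A}\ \le\ \sigma^2\Lambda\ \le\ 2L+3\ln L+O(1).\tag{17}
$$

The pulsed ratio is therefore asymptotically optimal when $\Gamma_0\ll\bar A\le\eta D/L$, that is, when a hot resonator must be measured with little light. Its variance is lower than any stationary scheme allows by a factor that grows as $\eta^{-1/2}/\ln(1/\eta)$. The leading term does not depend on temperature, although the peak rate $A\simeq LD$ does.

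The limit is also sharp at fixed $\eta$ if we allow an optimal quantum receiver for both sidebands. As $\epsilon\to0$, the anti-Stokes pulses carry all the partner modes, and Eq. (10) becomes an equality. For $\rho\to0$, each cycle emits one two-mode squeezed vacuum with $N=G-1$ [9]. Choosing $N$ to approach the supremum in Eq. (9) gives $F/\Lambda_+\to c$. The thermal stage uses no Stokes dose, so the constant in the first bound of Eq. (8) cannot be improved at any $\eta$.

For the total dose it is better to let $\rho\to1$. With $\epsilon=0$, the amplitudes at the start of successive cycles obey $\beta_{j+1}=\sqrt\rho\,\beta_j+\sqrt{1-E}\,\xi_j$, with $\xi_j$ independent and of unit variance. The Fourier modes of the Stokes pulse train then have pair numbers

$$
N(\varphi)=\frac{(G-1)(1-E)}{|1-\sqrt\rho\,e^{i\varphi}|^2}\ \to\ \frac{a}{\sin^2(\varphi/2)},\qquad a=\frac{(G-1)^2}{4G}.
$$

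Averaging Eq. (10) over $\varphi$ and dividing by the dose per cycle gives

$$
\frac F\Lambda=\frac{h}{2\ln G}\sqrt{\frac{ka}{1+ka}}.\tag{18}
$$

With $N=G-1$, the inequality $2ka/(1+ka)\ge[kN/(1+kN)]^2$ reduces to $2+k^2N^2\ge4k$, which holds because $k\le1/2$. The best $G$ therefore gives $F/\Lambda\ge c/(2\sqrt2)$. For $\Gamma_0\ll\bar A\ll\eta D$, where the thermal stage costs a negligible dose, the second bound of Eq. (8) is thus within a factor $\sqrt2$ of the optimum at every efficiency.

Table I compares these results. At $\eta=0.1$, about the efficiency of Ref. [4], the pulsed heterodyne scheme needs at least 70 times less light than any continuous thermometer running at the same mean scattering rate. At $\eta=0.01$ the factor is 1600. Much of this gain comes from concentrating the light in time, which a brief stationary high-power reference could also exploit. Pulsing with an optimal receiver beats that stronger benchmark in all three rows. Pulsing with plain heterodyne detection, at the settings shown, beats it in the last row.

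**Table I.** Values of $\sigma^2\Lambda$ for long runs with $\Gamma_0\ll\bar A=10^{-3}D$. The heterodyne column uses $\eta(G-1)=10$, $\rho=\epsilon=0.05$ and $r=0.2$. The optimal-receiver column neglects $\epsilon$ and the dose of the thermal stage, and uses $\ln G=2.5$, 6 and 9.

| $\eta$ | Continuous at $A=\bar A$, Eq. (6) | Stationary at any power, Eq. (7) | Pulsed, heterodyne, Eq. (16) | Pulsed, optimal receiver, Eq. (18) | Any schedule, Eq. (8) |
|---|---|---|---|---|---|
| 0.1 | $\ge1.9\times10^3$ | $\ge9.3$ | $\le26$ | 8.8 | $\ge7.3$ |
| 0.01 | $\ge6.1\times10^4$ | $\ge28$ | $\le38$ | 15 | $\ge13$ |
| 0.001 | $\ge1.6\times10^6$ | $\ge89$ | $\le55$ | 20 | $\ge18$ |

We now turn to the demands of the method and its systematic errors. The main demand is a peak scattering rate well above $D$. The experiments of Refs. [3,4] did not operate in this regime, but high-$Q$ membranes can [8]. For a quality factor of $10^9$ at 50 K, $D\simeq6.5\times10^3\ {\rm s^{-1}}$, and $\epsilon=0.05$ requires $A/2\pi\simeq21$ kHz. As in Ref. [3], $\Gamma_0$ must be found by ringdown. The factors $G$ and $E$ can be found from the growth and decay of a large coherent excitation.

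Absorption during the intense pulses has a reduced effect, because the reference is mostly amplified vacuum. If the bath occupation rises by a fraction $u$ during the reference stage, Eq. (15) shifts by a fraction of at most $2\epsilon u$, to first order. Heating that persists into the thermal stage is not suppressed.

A fractional mismatch between the Stokes and anti-Stokes detection gains enters $\hat n$ multiplied by at most $1+2\epsilon$. In the continuous Raman ratio the same mismatch is multiplied by $\bar n+1$. White electronic noise can be absorbed into $\eta$, and the noise floor can be measured with the drives blocked, at no cost in dose.

Imperfect sideband resolution makes both rates nonzero in each pulse. The classical representation of the Stokes record still holds, and $P$ and $Q$ follow from the same linear recursion. If the unwanted rate is a fraction $\lambda$ of the wanted one, the dose per cycle at given $G$ and $\rho$ rises by $(1+\lambda)/(1-\lambda)$.

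Classical laser noise is not rejected. For large $G$ and small $\rho$ and $\epsilon$, an input noise of $n_c$ quanta raises $w$ to $1+n_c$ and adds $\eta Gn_c$ to $x$. The reference then grows by a factor $1+2n_c$. This noise must be bounded independently, as in continuous sideband thermometry [3,18].

Our limits assume coherent drives, linear dynamics and a schedule $A_\pm(t)$ fixed before the run. They allow arbitrary feedback forces and adaptive or collective detection. They do not address schedules that respond to the record, or injected nonclassical light.

In conclusion, the precision of self-calibrating Raman thermometry is limited by a sum rule that ties amplified vacuum fluctuations to the optical dose. Stationary drives fall short of this limit by a factor that diverges with detection loss. Comparing weakly probed thermal motion with pulse-amplified vacuum closes the gap, giving a fractional temperature uncertainty that approaches $\sqrt{2\ln(1/\eta)/\Lambda}$ without calibration of the detection chain.

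---

[1] A. H. Safavi-Naeini *et al.*, Phys. Rev. Lett. **108**, 033602 (2012).

[2] N. Brahms *et al.*, Phys. Rev. Lett. **108**, 133601 (2012).

[3] T. P. Purdy, P.-L. Yu, N. S. Kampel, R. W. Peterson, K. Cicak, R. W. Simmonds, and C. A. Regal, "Optomechanical Raman-Ratio Thermometry," arXiv:1406.7247.

[4] T. P. Purdy, K. E. Grutter, K. Srinivasan, and J. M. Taylor, Science **356**, 1265 (2017); arXiv:1605.05664.

[5] A. Chowdhury *et al.*, "Calibrated quantum thermometry in cavity optomechanics," arXiv:1811.09166.

[6] I. Galinskiy, Y. Tsaturyan, M. Parniak, and E. S. Polzik, Optica **7**, 718 (2020).

[7] D. Mason, J. Chen, M. Rossi, Y. Tsaturyan, and A. Schliesser, Nat. Phys. **15**, 745 (2019); arXiv:1809.10629.

[8] M. Rossi, D. Mason, J. Chen, Y. Tsaturyan, and A. Schliesser, Nature **563**, 53 (2018); arXiv:1805.05087.

[9] S. G. Hofer, W. Wieczorek, M. Aspelmeyer, and K. Hammerer, Phys. Rev. A **84**, 052327 (2011).

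[10] T. A. Palomaki, J. D. Teufel, R. W. Simmonds, and K. W. Lehnert, Science **342**, 710 (2013).

[11] R. D. Delaney, A. P. Reed, R. W. Andrews, and K. W. Lehnert, Phys. Rev. Lett. **123**, 183603 (2019).

[12] A. Youssefi, S. Kono, M. Chegnizadeh, and T. J. Kippenberg, Nat. Phys. **19**, 1697 (2023); arXiv:2208.13082.

[13] F. Marquardt, J. P. Chen, A. A. Clerk, and S. M. Girvin, Phys. Rev. Lett. **99**, 093902 (2007); I. Wilson-Rae, N. Nooshi, W. Zwerger, and T. J. Kippenberg, *ibid.* **99**, 093901 (2007).

[14] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

[15] P. Marian and T. A. Marian, Phys. Rev. A **93**, 052330 (2016); arXiv:1605.06524.

[16] A. Monras and M. G. A. Paris, Phys. Rev. Lett. **98**, 160401 (2007).

[17] S. Ng *et al.*, Phys. Rev. A **93**, 042121 (2016).

[18] A. H. Safavi-Naeini *et al.*, New J. Phys. **15**, 035007 (2013); arXiv:1210.2671.
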